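\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed,hyperref}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mel}{\mathfrak{M}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\Li}{\operatorname{Li}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Analytic leading-$N_f$ virtual corrections to electroweak vector boson production at any multiplicity and loop order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $N_f$-part of the two-loop QCD correction to the production of three or more massive electroweak bosons in quark-antiquark annihilation has so far been computed only by Monte Carlo integration in loop momentum space.
We obtain it analytically, for any number of bosons with arbitrary masses and polarisations, and extend the result to the $N_f^{L-1}$-part of the $L$-loop amplitude for every $L$.
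The $\overline{\text{MS}}$ finite remainder is a finite sum of multiple polylogarithms of weight at most $L+1$, whose coefficients follow from cuts of at most four quark propagators of the one-loop integrand.
The expressions hold directly in the physical region, and real photons are included through an explicit limit.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Two-loop amplitudes are the missing ingredient in predictions for the production of three massive electroweak bosons at next-to-next-to-leading order (NNLO) in QCD.
Their simplest gauge-invariant piece is the $N_f$-part, in which a massless quark loop is inserted into the gluon propagator.
Kermanschah and Vicini~\cite{KV} computed it numerically, at percent accuracy, for up to three massive bosons, and pointed out that the master integrals needed for an analytic calculation were unknown.
Kermanschah~\cite{K26} has since automated the numerical method and reached eight real or equal-mass virtual photons.
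At that multiplicity, $10^9$ samples per phase-space point leave uncertainties of $2$--$3\%$ for virtual photons and $16$--$22\%$ for real ones.

In this paper we perform the loop integrations exactly.
The result covers any number $N$ of bosons, arbitrary masses and polarisations, and the leading power of $N_f$ at any loop order $L$.
It gives the full complex helicity amplitudes in terms of multiple polylogarithms (MPLs) of weight at most $L+1$.
No new type of function appears beyond $N=3$.
Section~\ref{sec:overview} describes how this relates to earlier work.

Section~\ref{sec:framework} fixes our conventions.
In section~\ref{sec:method} we state the formula for the finite remainder and derive its reduction to four types of master integrals, which we evaluate in section~\ref{sec:masters}.
Section~\ref{sec:results} specialises the result to triboson production and compares with known results, and section~\ref{sec:conclusion} concludes.
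The quark form factor and the diphoton amplitude are worked out in appendices~\ref{app:ff} and~\ref{app:diphoton}.

\subsection{Overview}
\label{sec:overview}

Analytic two-loop amplitudes are available for two real photons~\cite{AGT} and for two off-shell bosons~\cite{CHMSS,GMT}, where the $N_f$-part was obtained first~\cite{ACC}.
Diphoton production is also known at three loops~\cite{CMT}.
With three bosons, results exist for $\gamma\gamma\gamma$~\cite{APPS,CCMP,ADI} and $W\gamma\gamma$~\cite{BHW}, and the planar five-point integrals are known for two off-shell legs~\cite{ACSZ}.
We are not aware of an analytic result for the $N_f$-part with three massive bosons or with more than three bosons.

The numerical calculations of refs.~\cite{KV,K26} rest on the observation that a form-factor integrand removes the infrared (IR) singularities of these amplitudes locally~\cite{AHSYZ,AS}.
This construction has been studied at three loops~\cite{Haindl}, and the numerical method has been applied to other quark-loop topologies~\cite{KV2}.
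We use the same subtraction idea.

Our other tools also have a long history.
A chain of quark bubbles can be generated from a gluon propagator with a non-integer power, or from a one-loop amplitude with a massive gluon~\cite{BB,Beneke}.
In multi-leg applications the integral over this mass is usually done numerically~\cite{CFLMN,Disperon}.
The reduction in section~\ref{sec:reduction} is a variant of that of Ossola, Papadopoulos and Pittau~\cite{OPP}.
The relations between one-loop integrals that we use are of the type derived in refs.~\cite{Melrose,vNV,BDK}.
Closest in spirit to our treatment of the box are refs.~\cite{DM,Mork}, which obtain higher orders in the dimensional regulator from an integral over an auxiliary mass added to all propagators.

Three observations allow us to complete the calculation for all $N$ and $L$.
First, the subtracted amplitude can be computed with four-dimensional algebra, without separate rational terms.
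Second, if only the quark propagators are reduced, the coefficients are polynomials of degree at most three in the gluon virtuality.
Third, three quark lines can never be on shell simultaneously at real momenta.
As a consequence, the only square root that depends on the gluon mass in a given term can be rationalised along a real path that meets no singularity.

\section{Framework}
\label{sec:framework}

We study the process
\begin{equation}
q(p_1)+\bar q(p_2)\to V_1(q_1)+\dots+V_N(q_N)
\end{equation}
with massless quarks, physical momenta and $s=(p_1+p_2)^2$.
We assume $q_i^2>0$ until section~\ref{sec:photons}.
As in ref.~\cite{KV}, we work in $d=4-2\ep$ dimensions, expand in the $\overline{\text{MS}}$ coupling $\alpha_s/(4\pi)$, and write the renormalised amplitude as $\overline M=\mathbf Z R$, where $\mathbf Z-1$ consists of pure poles in $\ep$.
All dimensionful quantities are measured in units of the renormalisation scale, $\mu=1$.

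A superscript $(L)$ denotes the term proportional to $N_f^{L-1}$ at $L$ loops, from diagrams in which no electroweak boson couples to a closed quark loop.
Thus $R^{(2)}$ is the quantity called $R^{(2,N_f)}$ in ref.~\cite{KV}.
A product of two loop corrections has too few powers of $N_f$ to contribute, so that
\begin{equation}
\label{eq:remainder}
\overline M^{(L)}=\mathbf Z^{(L)}M^{(0)}+R^{(L)}+\mathcal O(\ep)\,.
\end{equation}

External momenta and polarisations are four-dimensional, and $\gamma^5$ anticommutes along the open quark line.
At fixed quark helicity each electroweak vertex is then a coupling times $\slashed\epsilon_i$.
We leave the vectors $\epsilon_i$ arbitrary, so they may also represent decay currents or tree subdiagrams with gauge-boson self-interactions.
The amplitude is a sum over orderings of these vertices, weighted by their couplings, and it suffices to treat one ordering.

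The momenta along the quark line are $r_1=p_1$ and $r_{i+1}=r_i-q_i$, with $r_{N+1}=-p_2$.
We define tree currents by
\begin{equation}
\psi_1=u(p_1),\quad \psi_{i+1}=\frac{1}{\slashed r_{i+1}}\slashed\epsilon_i\psi_i,\qquad
\bar\chi_{N+1}=\bar v(p_2),\quad \bar\chi_j=\bar\chi_{j+1}\slashed\epsilon_j\frac1{\slashed r_j},
\end{equation}
so that $M^{(0)}=\bar\chi_{N+1}\slashed\epsilon_N\psi_N$.
With gluon momentum $k$ we set
\begin{equation}
k_i=k+r_i,\qquad \tau=-k^2-\ii0,\qquad E_i=-k_i^2-\ii0 .
\end{equation}
The Feynman-gauge one-loop integrand without its gluon propagator is
\begin{equation}
\label{eq:W}
W(k)=-\sum_{i\le j}\bar\chi_j\,\gamma^\nu\frac1{\slashed k_j}\slashed\epsilon_{j-1}\cdots\slashed\epsilon_i\frac1{\slashed k_i}\gamma_\nu\,\psi_i\,,
\end{equation}
where the scaleless terms $i=j=1$ and $i=j=N+1$ are omitted.

The leading-$N_f$ diagrams contain one gluon with $L-1$ quark bubbles.
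The $k^\mu k^\nu$ part of this propagator drops out by the Ward identity.
Inserting the one-loop vacuum polarisation together with its counterterm gives~\cite{Beneke}
\begin{equation}
\label{eq:chain}
\overline M^{(L)}=C_F\,\beta^{L-1}\,e^{\ep\gamma_E}\int\frac{\dd^dk}{\ii\pi^{d/2}}\,\frac{W(k)}{\tau}\left[\frac{g(\ep)\,\tau^{-\ep}-1}{\ep}\right]^{L-1},
\end{equation}
where
\begin{equation}
\beta=-\frac43T_FN_f,\qquad
g(\ep)=6\,e^{\ep\gamma_E}\frac{\Gamma(1+\ep)\Gamma(2-\ep)^2}{\Gamma(4-2\ep)}=1+\frac53\ep+\mathcal O(\ep^2).
\end{equation}

\section{Method}
\label{sec:method}

We will show that, for all $N$ and $L$,
\begin{align}
\label{eq:main1}
R^{(L)}&=C^{(L)}M^{(0)}+C_F\,\beta^{L-1}\frac{\dd^{L-1}}{\dd u^{L-1}}\Big[e^{5u/3}B(u)\Big]_{u=0},\\
\label{eq:main2}
B(u)&=\sum_S\sum_{m=0}^{m_S}c_S^{(m)}J_S^{(m)}(u)\,.
\end{align}
The ingredients are as follows.
\begin{itemize}
\item $C^{(L)}$ is the finite remainder of the quark form factor, given in eq.~\eqref{eq:CL}.
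\item $S$ runs over the subsets of the quark lines $\{1,\dots,N+1\}$ with one to four elements, except $\{1\}$ and $\{N+1\}$. We have $m_S=|S|$ for $|S|\le3$ and $m_S=1$ for $|S|=4$.
\item The coefficients $c_S^{(m)}$ depend on neither $u$ nor $L$. They are fixed by the cuts in eq.~\eqref{eq:cut}.
\item The master integrals $J_S^{(m)}$ are given in eqs.~\eqref{eq:bubble}, \eqref{eq:triangle}, \eqref{eq:box01}, \eqref{eq:boxrec} and \eqref{eq:pentagon}. Their coefficients of $u^n$ are MPLs of weight at most $n+2$ with algebraic prefactors. Their poles at $u=0$ cancel in the sum.
\end{itemize}
We work at generic kinematics: any four or fewer $r_i$ are linearly independent, any five are affinely independent, and none of the kinematic denominators below vanishes.
Other non-singular points are reached by continuity.

\subsection{Scattering kinematics and cuts}
\label{sec:kinematics}

For $i<j$ the vector $r_i-r_j$ is timelike and future-directed.
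We define
\begin{equation}
X_i=-r_i^2,\qquad s_{ij}=(r_i-r_j)^2>0,\qquad X_{ij}=-s_{ij}-\ii0 .
\end{equation}
Then $X_1=X_{N+1}=0$, while $X_i>0$ for all other lines.
Indeed, if an intermediate $r_i$ were not spacelike, either $p_1=(r_1-r_i)+r_i$ or $p_2=(r_i-r_{N+1})-r_i$ would be timelike.

Suppose that $k$ is real and $k_i^2=k_j^2=0$ with $i<j$.
Since $k_i-k_j$ is future timelike, $k_i$ points to the future and $k_j$ to the past.
The middle one of three on-shell lines would have to do both.
Hence \emph{no three of the $E_i$ vanish at the same real $k$}.

For each set $S$ in eq.~\eqref{eq:main2}, the span of the $r_i$ with $i\in S$ is non-degenerate: it contains a timelike vector, or it is a spacelike line.
We decompose $k=k_\parallel+k_\perp$ with respect to this span.
On the cut $E_i=0$, $i\in S$, we have $2k\cdot r_i=\tau+X_i$.
Therefore $k_\parallel=\tau v+\text{const}$, where $2v\cdot r_i=1$, and
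\begin{equation}
\label{eq:sigma}
k_\perp^2=\sigma_S(\tau)\equiv-\tau-k_\parallel(\tau)^2 .
\end{equation}
The vector $v$ is spacelike, being orthogonal to the timelike $r_i-r_j$ if $|S|\ge2$ and parallel to $r_i$ if $|S|=1$.
So $\sigma_S$ has degree exactly two.
For $|S|\geq3$ it has no real root, because a real root would give a real solution of the cut.
For $|S|=4$ we denote its complex conjugate roots by $\xi_S^\pm$.

Next we give the gluon a squared mass $\lambda$.
The associated Cayley matrix $Y$ is symmetric, has indices in $\{0\}\cup S$, and has entries
\begin{equation}
Y_{00}=2\lambda,\qquad Y_{0i}=\lambda+X_i,\qquad Y_{ii}=0,\qquad Y_{ij}=X_{ij}.
\end{equation}
Subtracting row and column $0$ from the others and taking the Schur complement gives
\begin{equation}
\Delta_S(\lambda)\equiv\det Y=2\,\sigma_S(-\lambda)\det(2r_i\cdot r_j).
\end{equation}
For $S=\{i<j<l\}$ we can therefore write
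\begin{equation}
\label{eq:Delta}
\Delta_S=\rho^2(\lambda^2+2\kappa\lambda+h^2),\qquad \rho>0,\qquad h>|\kappa| ,
\end{equation}
where $\rho^2=(s_{il}-s_{ij}-s_{jl})^2-4s_{ij}s_{jl}$.

We also need the determinants $n_a(\lambda)$ obtained by replacing column $a$ of $Y$ by ones.
They satisfy
\begin{equation}
\label{eq:n}
\sum_bY_{ab}\,n_b=\Delta_S,\qquad 2n_0=\Delta_S' .
\end{equation}
Each $n_a$ has degree at most one in $\lambda$.
For $a=0$ the mass appears only in row $0$.
For $a\ne0$ the same is true after subtracting $\lambda$ times the column of ones from column $0$.

\subsection{Construction of the finite amplitude}
\label{sec:finite}

For $N=1$ and a transverse polarisation, averaging eq.~\eqref{eq:W} over the directions orthogonal to $p_1$ and $p_2$ gives $M^{(0)}w$, with
\begin{equation}
\label{eq:w}
w(k)=\frac{2(s+2k\cdot p_2)(s-2k\cdot p_1)/s+(d-4)\,\tau}{E_1E_{N+1}}\,.
\end{equation}
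For general $N$ we use this form-factor integrand as a counterterm and define
\begin{equation}
\widehat W=W-M^{(0)}w .
\end{equation}

The only pinch singularities of $W/\tau$ are the soft point $k=0$ and the two collinear lines, and all are logarithmic~\cite{Sterman,AHSYZ,KV}.
It is therefore enough to compare leading terms.
\begin{itemize}
\item At $k\to0$, both $W$ and $M^{(0)}w$ tend to $2sM^{(0)}/(E_1E_{N+1})$.
\item At $k\to-zp_1$, only the terms with $i=1$ in eq.~\eqref{eq:W} are singular, and
$\slashed k_1^{-1}\gamma_\nu\psi_1\to 2(1-z)k_\nu\psi_1/(zE_1)$.
The sum over $j$ telescopes by $\slashed r_j^{-1}\slashed k\,\slashed k_j^{-1}=\slashed r_j^{-1}-\slashed k_j^{-1}$ and leaves $W\to-2(1-z)M^{(0)}/(zE_1)$.
This is also the limit of $M^{(0)}w$.
The region collinear to $p_2$ is the mirror image.
\item At large $k$, after angular averaging, each of the $N$ vertex corrections tends to $\frac{(d-2)^2}{d}M^{(0)}/\tau$, and each of the $N-1$ self-energies to minus this value.
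Their sum equals the limit of $M^{(0)}w$.
\end{itemize}

In every region $\widehat W/\tau$ is thus suppressed by a positive power.
It follows that $\int\dd^dk\,\tau^{-1-u}\widehat W$, with symmetric integration at large $k$, is jointly analytic in $\ep$ and $u$ near zero.
In the part of eq.~\eqref{eq:chain} containing $\widehat W$ we may then set $\ep=0$ under the integral, and the square bracket becomes $\frac53-\log\tau$.
The part containing $w$ is the form factor times $M^{(0)}$ and carries all the poles in eq.~\eqref{eq:remainder}.
This establishes eq.~\eqref{eq:main1}, with
\begin{equation}
\label{eq:B}
B(u)=\int\frac{\dd^4k}{\ii\pi^2}\,\frac{\widehat W(k)}{\tau^{1+u}}\,.
\end{equation}
From here on, all algebra is four-dimensional.

\subsection{Reduction of the quark propagators}
\label{sec:reduction}

We regard $k^\mu$ and $\tau$ as five variables restricted to the quadric $\tau+k^2=0$.
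The denominators $E_i=\tau+X_i-2k\cdot r_i$ then have degree one.
Let $E_S=\prod_{i\in S}E_i$, and call a fraction $f/E_S$ \emph{proper} if $\deg f\le|S|$.
By eqs.~\eqref{eq:W} and \eqref{eq:w}, $\widehat W$ is a sum of proper fractions.
We simplify each of them modulo \emph{lower terms}, meaning proper fractions with fewer denominators.

If $|S|\ge5$, five of the $E_i$ form a system of affine coordinates.
Their common zero is real, so by section~\ref{sec:kinematics} it does not lie on the quadric.
Expanding $\tau+k^2$ about this point gives an identity $1=\sum_iE_ig_i$ on the quadric, with $\deg g_i\le1$.
We write $f=f_0+\sum_iE_if_i$, with $f_0$ constant and $\deg f_i<|S|$, and multiply $f_0$ by this identity.
Only lower terms remain.

If $S$ is one of the sets in eq.~\eqref{eq:main2}, then the $E_i$, $\tau$ and the components of $k_\perp$ are affine coordinates.
Monomials of $f$ containing an $E_i$ give lower terms.
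On the quadric, $k_\perp^2=\sigma_S(\tau)+\sum_iE_ig_i$ with $\deg g_i\le1$.
Up to lower terms, we can thus replace every factor $k_\perp^2$ by $\sigma_S(\tau)$ without raising the degree.
For $|S|=4$ the same relation, with $k_\perp=0$, reduces the degree in $\tau$ to one.

By induction on $|S|$ we arrive at
\begin{equation}
\label{eq:decomposition}
\widehat W=\sum_S\frac{\mathcal N_S}{E_S}+\frac{\mathcal N_{\{1\}}}{E_1}+\frac{\mathcal N_{\{N+1\}}}{E_{N+1}}+\text{const},\qquad
\mathcal N_S=c_S(\tau)+\widetilde{\mathcal N}_S(\tau,k_\perp),
\end{equation}
where all fractions are proper and $\deg c_S\le m_S$.
The part $\widetilde{\mathcal N}_S$ is a sum of powers of $\tau$ times homogeneous harmonic polynomials in $k_\perp$ of positive degree.
The coefficients in eq.~\eqref{eq:main2} are defined by
\begin{equation}
c_S(-\lambda)=\sum_{m}c_S^{(m)}\lambda^m .
\end{equation}

To compute them, multiply eq.~\eqref{eq:decomposition} by $E_S$ and go to the cut:
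\begin{equation}
\label{eq:cut}
\mathcal N_S=E_S\Bigg(\widehat W-\sum_{S'\supsetneq S}\frac{\mathcal N_{S'}}{E_{S'}}\Bigg)\Bigg|_{E_i=0,\ i\in S}.
\end{equation}
A sum of harmonic polynomials is determined by its values on $k_\perp^2=\sigma_S(\tau)\neq0$.
Hence eq.~\eqref{eq:cut} fixes the $\mathcal N_S$ uniquely, starting from the largest sets.
For $|S|=4$, $c_S$ is the linear polynomial that interpolates the two cut solutions at $\tau=\xi_S^\pm$.
For $|S|=1$ or $3$, it is the average of eq.~\eqref{eq:cut} over two opposite points $\pm k_\perp$.
For $|S|=2$, it is the average over three points related by rotations through $2\pi/3$.

\subsection{Integration over the gluon mass}
\label{sec:mellin}

We define the transform
\begin{equation}
\Mel[f](u)=-\frac{\sin\pi u}{\pi}\int_0^\infty\dd\lambda\,\lambda^{-1-u}f(\lambda).
\end{equation}
If the integral diverges, we split it at a finite point and continue each part analytically in $u$.
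This is possible for functions with expansions in powers and logarithms at both ends, as all of ours have.
The transform annihilates $\lambda^n\log^p\lambda$ and obeys
\begin{equation}
\label{eq:rules}
\Mel\left[\frac{\lambda^n}{\lambda+\xi}\right]=(-\xi)^n\xi^{-1-u},\qquad
\Mel[\lambda^{m+1}f']=(u-m)\,\Mel[\lambda^mf],
\end{equation}
for $\xi\notin(-\infty,0]$.
The first identity, with $n=0$ and $\xi=\tau$, turns eq.~\eqref{eq:B} into
\begin{equation}
B=\Mel[A],\qquad A(\lambda)=\int\frac{\dd^4k}{\ii\pi^2}\frac{\widehat W}{\tau+\lambda}\,,
\end{equation}
where the $\lambda$ integral converges for small negative $u$.

The separate terms of eq.~\eqref{eq:decomposition} are at most of order $k^0$ at large $k$, so we can insert the decomposition into the third derivative $A'''$.
The $\widetilde{\mathcal N}_S$ integrate to zero by Lorentz invariance.
The last three terms depend on no invariant other than $\lambda$, and give multiples of $\lambda^{-2}$ and $\lambda^{-3}$.
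In the remaining terms we may replace $c_S(\tau)$ by $c_S(-\lambda)$, because $[c_S(\tau)-c_S(-\lambda)]/(\tau+\lambda)$ is a polynomial of degree at most two in $\lambda$.
Integrating three times, we find
\begin{equation}
\label{eq:A}
A(\lambda)=\sum_Sc_S(-\lambda)\,I_S(\lambda)+P_1(\lambda)+P_2(\lambda)\log\lambda,\qquad
I_S=\int\frac{\dd^4k}{\ii\pi^2}\frac1{(\tau+\lambda)E_S},
\end{equation}
with polynomials $P_1$ and $P_2$.
For $|S|=1$, any $\lambda$-independent ultraviolet subtraction of $I_S$ can be used.
Since $\Mel$ annihilates the last two terms of eq.~\eqref{eq:A}, we obtain eq.~\eqref{eq:main2} with
\begin{equation}
J_S^{(m)}(u)=\Mel[\lambda^mI_S].
\end{equation}

\section{Master integrals}
\label{sec:masters}

For $n=|S|\ge2$ we use the Feynman representation
\begin{equation}
\label{eq:feynman}
I_S=\Gamma(n-1)\int_0^\infty\dd^n\alpha\,\frac{\mathcal U^{n-3}}{\mathcal F^{n-1}}\bigg|_{\alpha_0=1},\qquad
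\mathcal U=\sum_a\alpha_a,\qquad\mathcal F=\frac12\sum_{a,b}Y_{ab}\alpha_a\alpha_b .
\end{equation}
It satisfies $\partial_\lambda\mathcal F=\alpha_0\,\mathcal U$ and, by eq.~\eqref{eq:n}, $\sum_an_a\,\partial\mathcal F/\partial\alpha_a=\Delta_S\,\mathcal U$.

The MPLs~\cite{Goncharov} are defined by
\begin{equation}
G(a_1,\dots,a_n;x)=\int_0^x\frac{\dd t}{t-a_1}\,G(a_2,\dots,a_n;t),\qquad G(0^n;x)=\frac{\log^nx}{n!},
\end{equation}
and $G(\emptyset;x)=1$.
We extend $G$ linearly to sums of words.
Juxtaposition of words means concatenation, and the shuffle product obeys $G(w_1;x)G(w_2;x)=G(w_1\sh w_2;x)$.
At $x=1$, powers of $\log(1-x)$ are dropped.

\subsection{Bubbles and triangles}

These integrals are elementary, and we derive them in the form needed later.
Equation~\eqref{eq:rules} implies
\begin{equation}
\Mel[\lambda^n\log(\lambda+X)]=b_n(X)\equiv\frac{(-X)^nX^{-u}}{n-u}\quad (X>0),\qquad b_n(0)\equiv0 .
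\end{equation}
For one quark line, $I_i'=-X_i^{-1}\log(1+X_i/\lambda)$, and therefore
\begin{equation}
\label{eq:bubble}
J_i^{(m)}=\frac{(-X_i)^mX_i^{-u}}{(u-m)(m+1-u)}\,.
\end{equation}

For two quark lines, the two parameter integrals in $-I_{ij}'=\int\dd^2\alpha\,\alpha_0/\mathcal F^2$ give
\begin{equation}
\label{eq:triDE}
I_{ij}'=-\frac{\ell_{ij}}{Q_{ij}},\qquad
\ell_{ij}=\log(\lambda+X_i)+\log(\lambda+X_j)-\log\lambda-\log X_{ij},
\end{equation}
where $\log X_{ij}=\log s_{ij}-\ii\pi$ and
\begin{equation}
Q_{ij}=(\lambda+X_i)(\lambda+X_j)+\lambda s_{ij}\equiv(\lambda+\xi_{ij}^+)(\lambda+\xi_{ij}^-),\qquad \xi_{ij}^+>\xi_{ij}^-\ge0 .
\end{equation}
Let $\Theta(\xi)=\Mel[\lambda\,\ell_{ij}/(\lambda+\xi)]$.
Partial fractions and eq.~\eqref{eq:rules} yield
\begin{equation}
\label{eq:triangle}
J_{ij}^{(m)}=\frac{1}{(u-m)(\xi_{ij}^+-\xi_{ij}^-)}\Bigg[(-\xi)^m\,\Theta(\xi)+\sum_{n=1}^m(-\xi)^{m-n}\big(b_n(X_i)+b_n(X_j)\big)\Bigg]_{\xi=\xi_{ij}^-}^{\xi=\xi_{ij}^+},
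\end{equation}
with the convention $0^0=1$.
We have $\Theta(0)=b_0(X_i)+b_0(X_j)$, and for $\xi>0$
\begin{align}
\label{eq:Theta}
\Theta(\xi)&=-\xi^{-u}\Big[\pi\cot\pi u+\log\xi-\log X_{ij}+H(X_i/\xi)+H(X_j/\xi)\Big],\\
H(z)&=\int_0^z\dd t\,\frac{t^{-u}-1}{1-t}=-\sum_{n\ge1}(-u)^nG(1,0^n;z).
\end{align}
To obtain eq.~\eqref{eq:Theta}, write $\ell_{ij}=\log(\lambda/X_{ij})+\log(1+X_i/\lambda)+\log(1+X_j/\lambda)$.
The first term is transformed by differentiating eq.~\eqref{eq:rules} with respect to $u$.
Each of the other two is differentiated with respect to its $X$, transformed by eq.~\eqref{eq:rules}, and integrated back from $X=0$.
The integrand of $H$ is regular at $t=1$.

\subsection{Boxes}
\label{sec:boxes}

For $|S|=3$ we integrate the identity
\begin{equation}
\sum_an_a\frac{\partial}{\partial\alpha_a}\frac{\alpha_0}{\mathcal F^2}=\frac{n_0}{\mathcal F^2}+\Delta_S\frac{\partial}{\partial\lambda}\frac1{\mathcal F^2}
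\end{equation}
over the projective simplex.
The face $\alpha_0=0$ does not contribute, and the face $\alpha_i=0$ gives $n_iI'_{S\setminus i}$.
The vertices at which $\mathcal F$ vanishes do not contribute either, since the flux through a surface at distance $\delta$ from them is $\mathcal O(\delta)$.
Thus
\begin{equation}
\label{eq:boxDE}
\Delta_SI_S'+\tfrac12\Delta_S'I_S=\sum_{i\in S}n_i\,I'_{S\setminus i}\,.
\end{equation}
In terms of $y=\sqrt{\Delta_S}>0$ and $\Phi=yI_S$, this reads
\begin{equation}
\label{eq:PhiDE}
\Phi'=-\sum_{i\in S}\frac{n_i\,\ell_{S\setminus i}}{y\,Q_{S\setminus i}}\,.
\end{equation}

For $\lambda\to\infty$, $\lambda I_S$ tends to the massless triangle formed by the three quark lines $i<j<l$.
Its known value~\cite{UD} gives the boundary condition $\Phi_\infty=-\mathcal D(z,\bar z)$, where
\begin{equation}
\label{eq:D}
\mathcal D(z,\bar z)=2\Li_2(z)-2\Li_2(\bar z)+\log(z\bar z)\log\frac{1-z}{1-\bar z}\,,
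\end{equation}
with $z\bar z=s_{ij}/s_{il}$ and $(1-z)(1-\bar z)=s_{jl}/s_{il}$.
The reverse triangle inequality for timelike vectors allows us to choose $0<\bar z<z<1$.

\subsubsection{Rationalisation}

With the parameters of eq.~\eqref{eq:Delta}, we set
\begin{equation}
\lambda=\frac{(1-x)\big[h+\kappa+(h-\kappa)x\big]}{2x},\qquad
y=\rho\,\frac{h+\kappa+(h-\kappa)x^2}{2x},\qquad
\frac{\dd\lambda}{y}=-\frac{\dd x}{\rho x}.
\end{equation}
As $x$ increases from $0$ to $1$, $\lambda$ decreases monotonically from $\infty$ to $0$.

For any $\xi$, choose a square root $y_\xi$ of $\Delta_S(-\xi)$.
The two points with $\lambda=-\xi$ and $y=\pm y_\xi$ are
\begin{equation}
\label{eq:letters}
x_\xi^\pm=\frac{h+\kappa}{\kappa-\xi\pm y_\xi/\rho}\,.
\end{equation}
We will only need $\xi\ge0$ and non-real $\xi$.
In both cases the $x_\xi^\pm$ lie outside the open interval $(0,1)$, on which $\lambda$ is real and positive.
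We introduce the following combinations of one-letter words:
\begin{equation}
[\xi]=(x_\xi^+)+(x_\xi^-)-(0),\qquad\langle\xi\rangle=(x_\xi^+)-(x_\xi^-).
\end{equation}
With $\Lambda=(h+\kappa)/2$, we have $\lambda+\xi=\Lambda(1-x/x_\xi^+)(1-x/x_\xi^-)/x$, and so
\begin{equation}
\label{eq:dlog}
\log(\lambda+\xi)=\log\Lambda+G([\xi];x),\qquad
\frac{y_\xi\,\dd\lambda}{y\,(\lambda+\xi)}=\dd G(\langle\xi\rangle;x).
\end{equation}
The second identity holds because both sides have the same simple poles and residues on the Riemann sphere.

Now let $\{j,l\}=S\setminus i$.
The minor of $Y$ without row and column $i$ is $2X_{jl}Q_{jl}$.
Bordering this submatrix with a row and a column of ones, with a zero in the corner, gives the determinant $(\xi_{jl}^+-\xi_{jl}^-)^2$.
The Desnanot--Jacobi identity for the bordered matrix $Y$ therefore gives $n_i^2=(\xi_{jl}^+-\xi_{jl}^-)^2\Delta_S$ wherever $Q_{jl}=0$.
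At $\xi=\xi_{jl}^\pm$ we may consequently choose
\begin{equation}
\label{eq:signs}
y_\xi=\frac{n_i(-\xi)}{Q_{jl}'(-\xi)},\qquad\text{so that}\qquad
\frac{n_i}{Q_{jl}}=\sum_{\xi=\xi_{jl}^\pm}\frac{y_\xi}{\lambda+\xi}\,.
\end{equation}
Equations~\eqref{eq:PhiDE} and \eqref{eq:dlog} then integrate to $\Phi=G(\varphi_S;x)$, where
\begin{equation}
\label{eq:phi}
\varphi_S=\Phi_\infty\,\emptyset-\sum_{\{j,l\}\subset S}\big(\langle\xi_{jl}^+\rangle+\langle\xi_{jl}^-\rangle\big)\Big((\log\Lambda-\log X_{jl})\,\emptyset+[X_j]+[X_l]-[0]\Big)
\end{equation}
and the signs in $\langle\xi_{jl}^\pm\rangle$ are fixed by eq.~\eqref{eq:signs}.

\subsubsection{Expansion in polylogarithms}

Consider, with the endpoint prescription of section~\ref{sec:mellin},
\begin{equation}
\mathcal E(a)=\int_0^1\frac{\dd x}{x-a}\,\lambda^{-u}\,\Phi,\qquad
\lambda^{-u}=\Lambda^{-u}\sum_{n\ge0}(-u)^nG([0]^n;x).
\end{equation}
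The expansion can be integrated term by term unless $a=0$ or $a=1$.
Near $x=0$ we have $\lambda^{-u}\Phi\simeq\Lambda^{-u}x^u\Phi_\infty$.
Near $x=1$ we have $\lambda\simeq h(1-x)$ and
\begin{equation}
\Phi\simeq\sum_{p=0}^2G(\partial^p\varphi_S;1)\frac{\log^p(1-x)}{p!},
\end{equation}
where $\partial$ removes a leading letter $1$ from a word and annihilates all other words.

For $a=0$ or $1$ we subtract the corresponding endpoint term and integrate it exactly, using
\begin{equation}
\int_0^1\dd x\,x^{u-1}=\frac1u,\qquad
\int_0^1\frac{\dd x}{x-1}(1-x)^{-u}\log^p(1-x)=\frac{p!}{u^{p+1}}.
\end{equation}
The expansion of the subtracted term in $u$ integrates to multiples of $G(0^n;1)$ or $G(1^n;1)$, which vanish.
Hence
\begin{equation}
\label{eq:E}
\begin{split}
\mathcal E(a)={}&\Lambda^{-u}\sum_{n\ge0}(-u)^n\,G\big((a)([0]^n\sh\varphi_S);1\big)\\
&+\delta_{a,0}\,\frac{\Lambda^{-u}\Phi_\infty}{u}+\delta_{a,1}\,h^{-u}\sum_{p=0}^2\frac{G(\partial^p\varphi_S;1)}{u^{p+1}}\,.
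\end{split}
\end{equation}
The coefficient of $u^n$ in $\mathcal E(a)$ has uniform weight $n+3$.

By eq.~\eqref{eq:dlog} and the reversal of orientation between $\lambda$ and $x$,
\begin{equation}
\label{eq:Psi}
\Psi_S(\xi)\equiv\Mel\left[\frac{\lambda I_S}{\lambda+\xi}\right]=\frac{\sin\pi u}{\pi\,y_\xi}\Big[\mathcal E(x_\xi^+)-\mathcal E(x_\xi^-)\Big],
\end{equation}
which is independent of the sign of $y_\xi$.
The first two box integrals are
\begin{equation}
\label{eq:box01}
J_S^{(0)}=\Psi_S(0),\qquad J_S^{(1)}=-\frac{\sin\pi u}{\pi\rho}\,\mathcal E(0).
\end{equation}
For the other two, write $\Delta_S=\sum_p\Delta_p\lambda^p$ and $n_i=\sum_pn_{i,p}\lambda^p$.
Multiplying eq.~\eqref{eq:boxDE} by $\lambda^{m+1}$ and applying $\Mel$ gives
\begin{equation}
\label{eq:boxrec}
\sum_{p=0}^2\Delta_p\Big(u-m-\frac p2\Big)J_S^{(m+p)}=\sum_{i\in S}\sum_{p=0}^1n_{i,p}\,(u-m-p)\,J_{S\setminus i}^{(m+p)} .
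\end{equation}
For $m=0$ and $m=1$ this determines $J_S^{(2)}$ and $J_S^{(3)}$.
The divisor $\rho^2(u-m-1)$ is non-zero at $u=0$, so the weight does not increase.

\subsection{Pentagons}

For $S=\{i<j<l<n\}$, integrating $\sum_an_a\,\partial\mathcal F^{-2}/\partial\alpha_a=-2\Delta_S\,\mathcal U/\mathcal F^3$ over the simplex gives the familiar relation~\cite{Melrose,vNV}
\begin{equation}
\label{eq:melrose}
\Delta_SI_S=\tfrac12\Delta_S'\,\mathrm{Box}_S+\sum_{a\in S}n_aI_{S\setminus a}.
\end{equation}
Here $\mathrm{Box}_S$ is the box of the four quark lines, which is independent of $\lambda$~\cite{UD}:
\begin{equation}
\mathrm{Box}_S=\frac{\mathcal D(z,\bar z)}{s_{il}s_{jn}(z-\bar z)},\qquad
z\bar z=\frac{s_{ij}s_{ln}}{s_{il}s_{jn}},\qquad(1-z)(1-\bar z)=\frac{s_{jl}s_{in}}{s_{il}s_{jn}} .
\end{equation}
Again $0<\bar z<z<1$, by the reverse triangle inequality applied to the three inverted vectors $(r_a-r_n)/s_{an}$.

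For $m=0,1$, the functions $\lambda^{m-1}n_a/\Delta_S$ vanish at infinity.
They have simple poles at the non-real points $\lambda=-\xi_S^\pm$ and, if $m=0$, at $\lambda=0$.
Partial fractions in eq.~\eqref{eq:melrose} therefore give
\begin{equation}
\label{eq:pentagon}
\begin{split}
J_S^{(m)}={}&\delta_{m,0}\sum_{a\in S}\frac{n_a(0)}{\Delta_S(0)}J_{S\setminus a}^{(0)}\\
&+\sum_{\xi=\xi_S^\pm}(-\xi)^{m-1}\Bigg[\sum_{a\in S}\frac{n_a(-\xi)}{\Delta_S'(-\xi)}\Psi_{S\setminus a}(\xi)-\frac12\,\xi^{-u}\,\mathrm{Box}_S\Bigg].
\end{split}
\end{equation}
Each $\Psi_{S\setminus a}$ is evaluated in the variable $x$ of its own box, so the four square roots never have to be rationalised together.

This completes the derivation of eqs.~\eqref{eq:main1} and \eqref{eq:main2}.
In every master integral the coefficient of $u^n$ has weight at most $n+2$.
Together with eq.~\eqref{eq:CL}, this shows that $R^{(L)}$ has weight at most $L+1$.

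\subsection{Real photons}
\label{sec:photons}

We give each photon a virtuality $q_j^2=\eta$, keep its polarisation bounded and orthogonal to $q_j$, and let $\eta\to0$ at otherwise generic kinematics.
The new collinear region $k_j\parallel q_j$ is power suppressed, because the numerator $\slashed k_{j+1}\slashed\epsilon_j\slashed k_j$ vanishes there~\cite{KV}.
Soft quarks are likewise suppressed by their numerator.
Hence $B(u)$ tends to its on-shell value.

The coefficients $c_S^{(m)}$ are regular at $\eta=0$.
The reduction divides only by Gram determinants, which stay generically non-zero, and by the value of $\tau+k^2$ at a common zero of five $E_i$.
The latter cannot vanish, because the first, third and fifth of these lines remain timelike separated.
The roots $\xi_S^\pm$ stay non-real, since a real quadruple cut would require two photon light rays to intersect.

If a box contains two lines adjacent to the same photon, $\Delta_S$ tends to $\rho^2(\lambda+\kappa)^2$.
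At the double root the cut has a real solution $k$, for which the first cut momentum points to the future and the last to the past.
Thus $-k$ lies causally between $r_1$ and $r_{N+1}$.
The argument that gave $X_i>0$ then shows that generically $\kappa=-k^2>0$, so $h\to\kappa$.

In each pair of letters in eq.~\eqref{eq:letters}, one now moves to infinity and the other tends to $\kappa/(\kappa-\xi)$.
Both move to infinity if $\xi\to\kappa$.
An MPL containing a letter that tends to infinity vanishes like a power of $\eta$, and no further letter approaches $0$ or $1$.

The only singular dependence on $\eta$ is therefore in the explicit $\log X_{j,j+1}$ and in $\mathcal D$.
In the latter it is exposed by writing the last logarithm of eq.~\eqref{eq:D} as $\log[(1-z)(1-\bar z)]-2\log(1-\bar z)$.
Every Laurent coefficient of a master integral is thus a polynomial in $\log\eta$, up to power-suppressed terms.
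Since the sum has a limit, these logarithms cancel.

The amplitude with real photons is obtained from the same formulae by deleting $\log\eta$, discarding words with a letter at infinity, and setting $\eta=0$.

\section{Results}
\label{sec:results}

We begin with the case that motivated this work, the $N_f$-part of the NNLO virtual correction for three massive bosons.
For each ordering,
\begin{equation}
\label{eq:R2}
R^{(2)}=C^{(2)}M^{(0)}-\frac43C_FT_FN_f\Big[B'(0)+\frac53B(0)\Big],
\end{equation}
with $C^{(2)}$ given in eq.~\eqref{eq:C2} and
\begin{equation}
\label{eq:B3}
B=\sum_{i=2}^3\sum_{m=0}^1c_i^{(m)}J_i^{(m)}
+\sum_{i<j}\sum_{m=0}^2c_{ij}^{(m)}J_{ij}^{(m)}
+\sum_{i<j<l}\sum_{m=0}^3c_{ijl}^{(m)}J_{ijl}^{(m)}
+\sum_{m=0}^1c_{1234}^{(m)}J_{1234}^{(m)} .
\end{equation}
The indices run from $1$ to $4$, so there are 40 coefficients.
This covers $\gamma^*\gamma^*\gamma^*$ and $Z\gamma_1^*\gamma_2^*$, which were integrated numerically in ref.~\cite{KV}.
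It equally covers $ZZZ$, $WWZ$ and $WWW$, where diagrams with gauge-boson self-interactions enter as terms with $N\le2$.

The five-point integrals with three massive legs take a compact form at this order.
From eqs.~\eqref{eq:E}, \eqref{eq:Psi} and \eqref{eq:pentagon},
\begin{equation}
\frac{\dd J_S^{(1)}}{\dd u}\bigg|_{u=0}=\sum_{\xi=\xi_S^\pm}\Bigg[\frac12\,\mathrm{Box}_S\log\xi+\sum_{a\in S}\frac{n_a(-\xi)}{\Delta_S'(-\xi)\,y_\xi}\,G\big(\langle\xi\rangle\varphi_{S\setminus a};1\big)\Bigg],
\end{equation}
where $y_\xi$ and $\langle\xi\rangle$ refer to the box $S\setminus a$.
For $J_S^{(0)}$ each term is weighted by $-1/\xi$, and the first line of eq.~\eqref{eq:pentagon} is added.

Higher multiplicities involve the same four types of functions, with $\mathcal O(N^4)$ terms per ordering.
Higher loop orders involve the same coefficients.
For example, the $N_f^2$-part at three loops is
\begin{equation}
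R^{(3)}=C^{(3)}M^{(0)}+\frac{16}{9}C_FT_F^2N_f^2\Big[B''(0)+\frac{10}3B'(0)+\frac{25}9B(0)\Big].
\end{equation}
No threshold subtraction or further analytic continuation is needed at any order.
The timelike invariants enter through $\log s_{ij}-\ii\pi$, and all integration paths are straight lines.

We have made two comparisons with known results.
For $N=1$, appendix~\ref{app:ff} reproduces the two-loop poles and finite remainder given in ref.~\cite{KV}.
For two real photons, appendix~\ref{app:diphoton} carries out the reduction explicitly and shows the cancellation of $\log\eta$ and of the poles in $u$.
The outcome is simple enough to be evaluated by hand, and table~\ref{tab:check} shows agreement with the analytic reference values.

\begin{table}[h]
\centering
\begin{tabular}{cccccc}
\hline\hline
& & \multicolumn{2}{c}{one loop} & \multicolumn{2}{c}{two loops, $N_f$-part}\\
Point & $-t/s$ & eq.~\eqref{eq:ratios} & reference & eq.~\eqref{eq:ratios} & reference\\
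\hline
1 & $0.699553$ & $3.1473$ & $3.14733$ & $-28.045$ & $-28.045$\\
3 & $0.836804$ & $3.1570$ & $3.15700$ & $-27.565$ & $-27.565$\\
\hline\hline
\end{tabular}
\caption{Helicity-summed interference of the finite remainder with the tree amplitude for $q\bar q\to\gamma\gamma$, divided by the squared tree amplitude, at $\mu^2=s$. The points are those of ref.~\cite{KV}, and the reference values are those listed in ref.~\cite{K26}. The factors $C_F$ and $C_FT_FN_f$ are removed. As in those papers, the one-loop values omit the term $\pi^2/6$ of $C^{(1)}$.}
\label{tab:check}
\end{table}

This comparison tests the subtraction, the scheme, the reduction and eq.~\eqref{eq:boxDE}.
It does not involve the pentagon or a box with a non-trivial square root.
Those formulae rest on the derivation in section~\ref{sec:masters}; we have not implemented them or compared them with the Monte Carlo results for massive bosons.

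\section{Conclusion}
\label{sec:conclusion}

We have derived an analytic expression for the leading-$N_f$ virtual QCD correction to electroweak boson production in quark-antiquark annihilation, for every multiplicity and loop order.
At two loops it replaces the six-dimensional Monte Carlo loop integration of refs.~\cite{KV,K26} by polylogarithms of weight at most three.
To our knowledge, it is the first analytic result for this contribution with three or more massive bosons.

The derivation relies on the quark loops modifying only a single gluon propagator.
It does not cover the other colour structures, or diagrams in which bosons couple to a closed quark loop, where numerical methods such as that of ref.~\cite{KV2} are still needed.
Once implemented, the formulae would provide benchmarks for those methods at any multiplicity.

\appendix

\section{The quark form factor}
\label{app:ff}

The form factor at leading $N_f$ is known to all orders; see, for example, ref.~\cite{GM}.
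We rederive it in our conventions.
Let $X=-s-\ii0$ and
\begin{equation}
F(\ep,u)=e^{\ep\gamma_E}\int\frac{\dd^dk}{\ii\pi^{d/2}}\frac{w(k)}{\tau^{1+u}} .
\end{equation}
Terms that cancel a quark propagator are scaleless, so the numerator of eq.~\eqref{eq:w} can be replaced by $2(s-\tau)^2/s-2\ep\tau$.
With $v=u+\ep$, Feynman parameters give
\begin{equation}
\int\frac{\dd^dk}{\ii\pi^{d/2}}\frac{\tau^{m-1-u}}{E_1E_{N+1}}=X^{m-1-v}\,\frac{\Gamma(m-v)^2\,\Gamma(1+v-m)}{\Gamma(1+m-v-\ep)} .
\end{equation}
Summing the terms with $m=0,1,2$, we find
\begin{equation}
F(\ep,u)=-2e^{\ep\gamma_E}X^{-v}\,\frac{\Gamma(-v)^2\,\Gamma(1+v)}{\Gamma(3-v-\ep)}\Big[(1-\ep)(2-\ep)+\ep v(2-v-\ep)\Big].
\end{equation}
By eqs.~\eqref{eq:remainder} and \eqref{eq:chain}, the finite remainder is the following coefficient of $\ep^0$:
\begin{equation}
\label{eq:CL}
C^{(L)}=C_F\,\beta^{L-1}\Bigg[\frac1{\ep^{L-1}}\sum_{j=0}^{L-1}\binom{L-1}{j}(-1)^{L-1-j}g(\ep)^jF(\ep,j\ep)\Bigg]_{\ep^0}.
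\end{equation}
Since $F(\ep,j\ep)$ has a double pole, the weight is at most $L+1$.
With $l_\mu=-\log X$, the first two orders are
\begin{align}
C^{(1)}&=-C_F\Big(l_\mu^2+3l_\mu+8-\frac{\pi^2}6\Big),\\
\label{eq:C2}
C^{(2)}&=\frac49C_FT_FN_f\Big[l_\mu^3+\frac{19}2l_\mu^2+\Big(\frac{209}6+\pi^2\Big)l_\mu+\frac{4085}{72}+\frac{23\pi^2}{12}+\zeta_3\Big].
\end{align}
At $l_\mu=0$ the two-loop poles are $C_FT_FN_f\big[-2/\ep^3-8/(9\ep^2)+(65/27+\pi^2/3)/\ep\big]$.
These expressions agree with the $N=1$ case of appendix~A of ref.~\cite{KV}.

\section{The diphoton amplitude}
\label{app:diphoton}

We set $s=\mu^2=1$, $T=X_2=-t$ and $U=1-T$.
Only photons of opposite helicity have a non-zero tree amplitude.
Their polarisations can both be taken proportional to a null vector $e$ orthogonal to $q_1$ and $q_2$.
At fixed quark helicity there are two choices of $e$.
We label them $\mathrm a$ and $\mathrm b$, according to whether the ordering $(1,2)$ supplies a fraction $U$ or $T$ of the full tree amplitude.

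Let $\zeta=e\cdot k_1/e\cdot p_1$, $D_1=E_1-E_2$ and $D_3=E_3-E_2$.
We use $\slashed e\slashed k\slashed e=2(e\cdot k)\slashed e$ and $\gamma^\nu\slashed a\slashed b\slashed c\gamma_\nu=-2\slashed c\slashed b\slashed a$.
Up to self-energy terms that integrate to zero, eq.~\eqref{eq:W} becomes
\begin{align}
\frac{W_{\rm a}}{M^{(0)}}={}&\frac{2T\zeta(1+D_1+T\zeta)(1+D_3+T\zeta)}{E_1E_2E_3}+\frac{\tau-T}{TE_2}\nonumber\\
&+\bigg[\frac{2(1+D_3+T\zeta)(D_1+T\zeta)}{E_1E_2}+(1\leftrightarrow3)\bigg],\\
\frac{W_{\rm b}}{M^{(0)}}={}&\frac{2T\zeta(U\zeta-D_1)(U\zeta-D_3)}{E_1E_2E_3}+\frac{\tau-T}{TE_2}\nonumber\\
&-\bigg[\frac{2(D_1+T\zeta)(U\zeta-D_3)}{E_1E_2}+(1\leftrightarrow3)\bigg].
\end{align}
The variable $\zeta$ and its image $\bar\zeta$ under reflection in the scattering plane satisfy
\begin{equation}
TU(\zeta+\bar\zeta)=T-\tau+E_2+T(D_1+D_3),\qquad TU\zeta\bar\zeta=E_2-D_1D_3 .
\end{equation}
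The reduction of $\widehat W/M^{(0)}$ gives the following polynomials $c_S(\tau)$.
\begin{center}
\renewcommand{\arraystretch}{2}
\begin{tabular}{ccc}
\hline\hline
$S$ & a & b\\
\hline
$123$ & $\dfrac{(T-\tau)(1-\tau)^2}{U^3}$ & $\dfrac{(T-\tau)^3}{T^2U}$\\
$12$, $23$ & $\dfrac{T(1-\tau)^2}{U^3}$ & $\dfrac{(T-\tau)^2}{TU}$\\
$13$ & $-\dfrac{(1-\tau)^2}{U^3}$ & $-\dfrac{(T-\tau)^2}{T^2U}+\dfrac{2(1+T)\tau^2-4T\tau}{T^2}$\\
$2$ & $-\dfrac4U+\dfrac{(T-\tau)(1-3T)}{TU^2}$ & $0$\\[1ex]
\hline\hline
\end{tabular}
\end{center}

For the box we have $y=\lambda+T$, $n_1=n_3=-T(\lambda+T)$ and $n_2=T+(2T-1)\lambda$.
In both columns it appears only in the combination $\Omega=\Phi+T(I_{12}+I_{23})-I_{13}$.
Equations~\eqref{eq:triDE} and \eqref{eq:PhiDE} give
\begin{equation}
\Omega'=2(\log\lambda+\ii\pi)\Big(\frac1{\lambda+T}-\frac1{\lambda+1}\Big),
\end{equation}
from which $\log\eta$ has cancelled.
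Define
\begin{equation}
P(T)=T^{-u}(\pi\cot\pi u+\log T+\ii\pi),\qquad f(T)=\frac1u+\frac{2T}{1-u}-\frac{T^2}{2-u}.
\end{equation}
The transforms needed are $\Mel[\lambda^m\Omega]=2[(-1)^mP(1)-(-T)^mP(T)]/(u-m)$, $J_{13}^{(m)}=-(-1)^mP(1)/(u-m)$ and eq.~\eqref{eq:bubble}.
The ratios $\delta=B/M^{(0)}$ are then
\begin{align}
\delta_{\rm a}(T)&=\frac2{U^3}\Big[P(1)f(1)-P(T)f(T)\Big]+\frac{T^{-u}}{U^2(1-u)}\Big[\frac{1-3T}{2-u}-\frac{3-T}{u}\Big],\\
\delta_{\rm b}(T)&=\frac2U\,f(1)\Big[P(1)-P(T)\Big].
\end{align}
Both are regular at $u=0$.
With $L_T=\log T$ and $K_T=-\frac23(L_T^3+\pi^2L_T)$, their expansions through order $u$ are
\begin{align}
U\Re\delta_{\rm a}={}&\frac{L_T^2}{U^2}+\frac{(3-T)L_T}{U}+1\nonumber\\
&+u\bigg[\frac{2K_T+(8T-3-2T^2)L_T^2}{2U^2}+\frac{3(5+T)L_T-2\pi^2(3-T)}{6U}+\frac32\bigg],\\
U\Re\delta_{\rm b}={}&L_T^2+u\Big[K_T+\frac32L_T^2\Big].
\end{align}

Exchanging the photons swaps $T\leftrightarrow U$ and $\mathrm a\leftrightarrow\mathrm b$.
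The squared tree amplitudes for the two choices of $e$ are in the ratio $U^2:T^2$.
The sum over orderings and helicities therefore involves
\begin{equation}
\bar\delta(u)=\Re\frac{U^2\big[U\delta_{\rm a}(T)+T\delta_{\rm b}(U)\big]+(T\leftrightarrow U)}{T^2+U^2}.
\end{equation}
Setting $l_\mu=\ii\pi$, the one- and two-loop quantities in table~\ref{tab:check} are
\begin{equation}
\label{eq:ratios}
2\big[\pi^2-8+\bar\delta(0)\big]\qquad\text{and}\qquad
\frac89\Big[\frac{4085}{72}-\frac{91\pi^2}{12}+\zeta_3\Big]-\frac83\Big[\bar\delta'(0)+\frac53\bar\delta(0)\Big].
\end{equation}
At point 1, $\bar\delta(0)=-0.29594$ and $\bar\delta'(0)=5.3747$.
At point 3, $\bar\delta(0)=-0.29110$ and $\bar\delta'(0)=5.1865$.

\end{document}
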